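# Random flights in $\mathbb R^d$: a second-order governing equation and the limits of exact solvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the law of the random flight in $\mathbb R^d$, $d\ge3$, with Poisson changes of direction is governed, and uniquely determined, by a hyperbolic equation of second order with rational coefficients.

We then settle the problem of a closed form for this law. In $\mathbb R^3$ and in all higher odd dimensions, at every time, the density satisfies no algebraic differential equation in the distance from the origin. In even dimensions it satisfies a linear one.

More generally, we determine all dimensions $d$ and Dirichlet parameters $q>0$ for which the unconditional density is holonomic. This happens exactly when $d$ is even and $q$ is an integer, or when $d$ is odd and $q$ is a rational number other than $1,\dots,d-2$.

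*Key words: differential transcendence, Dirichlet distributions, Euler–Poisson–Darboux equation, holonomic functions, monodromy, random flights, telegraph equation.*

## 1 Introduction

In 1905 Pearson asked for the distribution of the position reached after several straight steps in random directions. In the continuous-time version of his problem, a particle leaves the origin of $\mathbb R^d$ with speed $c$ and takes a new uniformly distributed direction at each event of a Poisson process of rate $\lambda$. We call this motion the *Poisson flight*. It is also the basic model of isotropic scattering in neutron and photon transport. Two questions about its law have guided the literature.

The first goes back to Kac (1974). On the line the density solves the telegraph equation, and one asks what replaces this equation in higher dimensions; see the account in Kolesnik (2017). Kolesnik and Pinsky (2011) answered with an equation of infinite order, a series in powers of the telegraph and Laplace operators. We know of no earlier equation of finite order for this law in any odd dimension $d\ge3$.

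The second question is that of a closed form. The density is elementary in $\mathbb R^2$ (Stadje, 1987) and in $\mathbb R^4$ (Paasschens, 1997; Orsingher and De Gregorio, 2007), and a hypergeometric series is known in $\mathbb R^6$ (Kolesnik, 2009). In $\mathbb R^3$ there are integral representations (Ganapol *et al.*, 1977; Stadje, 1989; Markel *et al.*, 2025), but the closed-form problem has remained open (Kolesnik, 2017, 2026).

De Gregorio and Orsingher (2012) and Le Caër (2010) avoided this difficulty by giving the steps a Dirichlet law with parameter $d-1$ or $d/2-1$. Le Caër (2011) and Letac and Piccioni (2014) found further solvable cases. Garra and Orsingher (2014) derived partial differential equations for the first two families from their explicit densities.

We now describe the model. Let $\theta_1,\theta_2,\dots$ be independent and uniform on the unit sphere of $\mathbb R^d$, $d\ge2$. Let $(D_1,\dots,D_N)$ be independent of them, with Dirichlet law of parameters $(q,\dots,q)$, $q>0$. We put

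$$\mathbf W_N=\sum_{i=1}^ND_i\theta_i,\qquad \mathbf X_d(t)=ct\,\mathbf W_{\mathcal N(t)+1}.$$

The number of changes of direction is independent of the steps and has the law

$$\mathbb P\{\mathcal N(t)=n\}=\frac{b_n\tau^n}{B(\tau)},\qquad \tau=\lambda t,\qquad B(v)=\sum_{n\ge0}b_nv^n .$$

Here $b_n\geq0$, and $B$ is entire and not a polynomial. The Poisson flight corresponds to $q=1$ and $B(v)=e^v$. The fractional Poisson laws of De Gregorio and Orsingher (2012) correspond to Mittag-Leffler functions $B$. The law of $\mathbf X_d(t)/ct$ consists of a uniform component on the unit sphere and a density $f(\|\mathbf x\|)$ inside the ball.

Our first result (Theorem 1) is that an equation of second order suffices for the Poisson flight, once variable coefficients are allowed. In $\mathbb R^3$ its law $p$ satisfies exactly

$$\frac{\partial^2p}{\partial t^2}+\Big(\lambda+\frac2t\Big)\frac{\partial p}{\partial t}=c^2\Delta p+\frac\lambda t\,\operatorname{div}(\mathbf x\,p). \tag{1.1}$$

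To discuss closed forms we use two standard notions.

- The function $f$ is *holonomic* if, away from finitely many points of $(0,1)$, it solves a nonzero linear differential equation with polynomial coefficients.
- It is *differentially algebraic* if $F(r,f,f',\dots,f^{(n)})=0$ on some interval for a nonzero polynomial $F$. Otherwise it is *differentially transcendental*.

The differentially algebraic functions include the elementary, Bessel, Struve, hypergeometric and elliptic functions, the polylogarithms, and the Mittag-Leffler functions of rational index. They are closed under arithmetic operations, composition, inversion and indefinite integration (see Rubel, 1989).

Our second result (Theorem 6) is that **for the Poisson flight in every odd dimension $d\ge3$, and for every $t>0$, the density $f$ is differentially transcendental**. Hence no finite expression built from these functions and operations represents it.

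This belongs to a complete classification. Call the pair $(d,q)$ *solvable* if

$$d\text{ is even and }q\in\mathbb N,\qquad\text{or}\qquad d\text{ is odd and }q\in\mathbb Q\setminus\{1,\dots,d-2\}. \tag{1.2}$$

For a solvable pair and holonomic $B$, the density is holonomic at every time (Theorem 3). For any other pair, and for every choice of $B$, it fails to be holonomic at all times outside a countable set (Theorems 4 and 5). In odd dimensions it is then differentially transcendental. We do not decide this stronger property for even $d$ and non-integer $q$.

All the explicit families mentioned above satisfy (1.2). In odd dimensions, the parameter $d-1$ of De Gregorio and Orsingher is the smallest integer that does. In $\mathbb R^3$, the Poisson value $q=1$ is the only rational parameter that does not.

Dichotomies of this kind are known for generating functions of lattice walks (Dreyfus *et al.*, 2018). Our proofs study analytic continuation directly, in the spirit of differential Galois theory.

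Throughout, $w(y)=w(0)(1-y^2)^{(d-3)/2}$ is the density on $(-1,1)$ of a coordinate of $\theta_1$, and

$$S(z)=\int_{-1}^1\frac{w(y)\,dy}{(z-y)^q},\qquad z\in\mathbb C\setminus(-\infty,1],$$

with the principal power.

## 2 The governing equation of the Poisson flight

**Theorem 1.** *Let $p(\cdot,t)$ be the law of the Poisson flight in $\mathbb R^d$, $d\ge2$, including its singular component. In the sense of distributions on $\mathbb R^d\times(0,\infty)$,*

$$(d-2)\left[\frac{\partial^2p}{\partial t^2}+\Big(\lambda+\frac2t\Big)\frac{\partial p}{\partial t}\right]=c^2\Delta p+\frac1t\operatorname{div}\left(\mathbf x\Big[\lambda p-(d-3)\frac{\partial p}{\partial t}\Big]\right). \tag{2.1}$$

*For $d\ge3$, $p$ is the only solution among the weakly continuous families of signed measures that have total mass one, total variation bounded as $t\to0$, and support in $\{\|\mathbf x\|\le Ct\}$ for some $C$.*

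*Proof.* Here $q=1$, so $S$ is holomorphic off $[-1,1]$. Since $((1-y^2)w)'=-(d-1)yw$, integration by parts gives

$$\int_{-1}^1\frac{(1-y^2)w(y)}{(z-y)^2}\,dy=(d-1)\int_{-1}^1\frac{y\,w(y)}{z-y}\,dy .$$

We write $1-y^2=1-z^2+2z(z-y)-(z-y)^2$ and obtain

$$(z^2-1)S'(z)=(d-3)zS(z)-(d-2). \tag{2.2}$$

Consider the space-time measures

$$U_N(d\mathbf x,dt)=\frac{t^{N-1}}{(N-1)!}\,\mathbb P\{ct\mathbf W_N\in d\mathbf x\}\,dt,\qquad N\ge1,$$

and let $U_0$ be the unit mass at the origin. Then $e^{\lambda t}p=U:=\sum_{N\ge1}\lambda^{N-1}U_N$. The measure $U_N$ is the $N$-fold convolution of $U_1$. Hence, for $s>0$,

$$\int e^{-st+i\langle\xi,\mathbf x\rangle}\,dU_N=\varphi^N,\qquad \varphi=\frac1{i\kappa}S\Big(\frac s{i\kappa}\Big),\qquad\kappa=c\|\xi\| .$$

By (2.2),

$$(s^2+\kappa^2)\,\partial_s\varphi^N=N(d-3)s\,\varphi^N-N(d-2)\varphi^{N-1}.$$

With $\Box=\partial_t^2-c^2\Delta$, this is the transform of

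$$\Box(tU_N)+N(d-3)\,\partial_tU_N=N(d-2)\,U_{N-1}. \tag{2.3}$$

The factor $N$ can be replaced by a differential operator. Indeed, the operator $\mathcal DU=\partial_t(tU)+\operatorname{div}(\mathbf xU)$ corresponds to $-(s\partial_s+\xi\cdot\nabla_\xi)$, and $\varphi^N$ is homogeneous of degree $-N$. Therefore $\mathcal DU_N=NU_N$. We multiply (2.3) by $\lambda^{N-1}$ and sum over $N$. For $t>0$ this gives

$$\Box(tU)+(d-3)\,\partial_t\mathcal DU=(d-2)\lambda(\mathcal D+1)U,$$

that is,

$$(d-2)(t\partial_t+2)(\partial_tU-\lambda U)=c^2t\Delta U+\operatorname{div}\big(\mathbf x[(d-2)\lambda U-(d-3)\partial_tU]\big).$$

The substitution $U=e^{\lambda t}p$ yields (2.1).

For uniqueness, take the difference of two solutions. Its total mass is zero. Suppose that its moments of order less than $j\ge1$ vanish, and let $M(t)$ be a moment of order $j$. By (2.1),

$$(d-2)\big[tM''+(\lambda t+2)M'\big]-j(d-3)M'+j\lambda M=0 .$$

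The point $t=0$ is a regular singular point, with exponents $0$ and $j\frac{d-3}{d-2}-1$. Both are smaller than $j$, so no nonzero solution is $O(t^j)$ as $t\to0$. But $M=O(t^j)$ by the assumptions on support and variation, and hence $M=0$. By induction all moments vanish, and they determine a compactly supported measure. ∎

**Remark 2.1.** For $d\ge3$ the principal symbol $(d-2)\sigma^2+(d-3)\sigma\langle\mathbf x,\xi\rangle/t-c^2\|\xi\|^2$ has two distinct real roots $\sigma$ whenever $\xi\ne0$. Thus (2.1) is strictly hyperbolic. It is an equation for the transition law, with $\mathbf x$ measured from the starting point. Other initial positions are treated by convolution.

**Remark 2.2.** For $\lambda=0$ and $d=3$ we recover the Euler–Poisson–Darboux equation of spherical means. Formula (2.3) is a hierarchy of inhomogeneous equations of that type, which links $n$ changes of direction to $n-1$.

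**Remark 2.3.** In every dimension the moments $M_j(t)=\mathbb E\|\mathbf X_d(t)\|^{2j}$ obey

$$(d-2)\big[tM_j''+(\lambda t+2)M_j'\big]-2j(d-3)M_j'+2j\lambda M_j=2j(2j+d-2)c^2t\,M_{j-1}.$$

For $j=1$ this is solved by the known value $M_1=2c^2\lambda^{-2}(\lambda t-1+e^{-\lambda t})$.

## 3 Exact distributions for an arbitrary Dirichlet parameter

Let $Z_N$ be the first coordinate of $\mathbf W_N$. Theorem 1 and Lemma 2 of Letac and Piccioni (2014) state that, for $|y|<1$,

$$\mathbb E(1-yZ_N)^{-Nq}=\Psi(y^2)^N,\qquad \Psi(y)={}_2F_1\Big(\frac q2,\frac{q+1}2;\frac d2;y\Big). \tag{3.1}$$

Equivalently, $\mathbb E(z-Z_N)^{-Nq}=S(z)^N$, with $z^qS(z)=\Psi(z^{-2})$ for $z>1$.

The next formula is a version of the classical inversion of generalized Stieltjes transforms (Sumner, 1949; for Dirichlet means see Cifarelli and Regazzini, 1990). We prove it in the form that we need. Put

$$T(x)=\mathbb P\{X_1(t)>ctx\},\qquad A(y)=\sum_{N\ge1}\mathbb P\{\mathcal N(t)=N-1\}\,y^N,$$

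where $X_1(t)$ is the first coordinate of $\mathbf X_d(t)$. The function $A$ is entire and $A(0)=0$.

**Theorem 2.** *Let $-1<x<1$, and let $\gamma_x$ be a positively oriented circle with diameter $[x,z_0]$, where $z_0>1$. Then*

$$T(x)=\frac1{2\pi i}\int_{\gamma_x}A\big((z-x)^qS(z)\big)\,\frac{dz}{z-x}. \tag{3.2}$$

*If $d$ is odd, then*

$$f(r)=-\Big(-\frac1{2\pi r}\frac d{dr}\Big)^{\frac{d-1}2}T'(r),\qquad0<r<1. \tag{3.3}$$

*Proof.* For $M>0$ and $y\in[-1,1]\setminus\{x\}$,

$$\frac1{2\pi i}\int_{\gamma_x}(z-x)^{M-1}(z-y)^{-M}\,dz=\mathbf 1_{\{y>x\}}.$$

Indeed, for $y<x$ the integrand is holomorphic inside $\gamma_x$. For $y>x$ it is holomorphic off $[x,y]$ and behaves like $1/z$ at infinity.

On $\gamma_x$ we have $|z-y|\ge C^{-1}(|z-x|+|x-y|)$, so the integral of the modulus is $O(1+|\log|x-y||)$. For almost every $x$ we may therefore take $y=Z_N$ and $M=Nq$ and apply Fubini's theorem:

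$$\mathbb P\{Z_N>x\}=\frac1{2\pi i}\int_{\gamma_x}(z-x)^{Nq-1}S(z)^N\,dz .$$

Since $w$ is analytic on $(-1,1)$, the function $S$ continues analytically across this interval from either side. The right-hand side is thus continuous in $x$. The left-hand side is monotone, so equality holds for all $x$. Summing over $N$ gives (3.2).

Integrating two coordinates out of a radial density applies to its profile the operator $If(r)=2\pi\int_r^1f(\varrho)\varrho\,d\varrho$. For odd $d$ we therefore have

$$-T'=I^{(d-1)/2}f+\mathbb P\{\mathcal N(t)=0\}\,w .$$

The inverse of $I$ is $-(2\pi r)^{-1}d/dr$. Its power $(d-1)/2$ annihilates $w$, which is a polynomial of degree $(d-3)/2$ in $r^2$. This proves (3.3). ∎

For odd $d$ we can compute $S$ by expanding the polynomial $w(y)$ in powers of $z-y$ and integrating term by term. If $q\in\{1,\dots,d-2\}$, one term gives a logarithm:

$$S(z)=\rho(z)\log\frac{z+1}{z-1}+Q(z),\qquad\rho=\frac{(-1)^{q-1}w^{(q-1)}}{(q-1)!}\not\equiv0. \tag{3.4}$$

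Here $Q$ is rational, and its only finite poles are at $\pm1$, of order less than $q$. For every other $q>0$,

$$S(z)=\frac{P(z)}{(z+1)^q}+\frac{P(-z)}{(z-1)^q},\qquad P(z)=\sum_{l=0}^{d-3}\frac{(-1)^lw^{(l)}(z)(z+1)^{l+1}}{l!\,(l+1-q)}. \tag{3.5}$$

The polynomial $P$ is not constant, because $S\not\equiv0$ and $P(-1)=0$.

We also need the moments. Let $\psi_N(j)$ be the coefficient of $y^j$ in $\Psi(y)^N$. Rotational invariance gives $\mathbb EZ_N^{2j}=\frac{(1/2)_j}{(d/2)_j}\mathbb E\|\mathbf W_N\|^{2j}$. Hence, by (3.1),

$$\mu_N(j):=\mathbb E\|\mathbf W_N\|^{2j}=h_N(j)\,\psi_N(j),\qquad h_N(j)=\frac{4^j\,j!\,(d/2)_j\,\Gamma(Nq)}{\Gamma(Nq+2j)}. \tag{3.6}$$

Up to the factor $B(\tau)$, the moments of $\|\mathbf X_d(t)/ct\|^2$ are

$$\mu(j;\tau)=\sum_{N\ge1}b_{N-1}\tau^{N-1}\mu_N(j).$$

**Lemma 1.** *The density $f$ is holonomic if and only if the sequence $j\mapsto\mu(j;\tau)$ satisfies a nonzero linear recurrence with polynomial coefficients.*

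*Proof.* Let $\nu$ be the law of $\|\mathbf X_d(t)/ct\|^2$. Algebraic substitutions and algebraic factors preserve holonomicity, so we may replace $f$ by the density of $\nu$. A distribution with finite support is annihilated by a polynomial. Hence this density is holonomic exactly when $\Lambda\nu=0$ on $\mathbb R$ for some nonzero differential operator $\Lambda$ with polynomial coefficients. Testing against the monomials, which determine a compactly supported distribution, turns such an equation into a recurrence for the moments, and conversely. ∎

**Theorem 3.** *If $(d,q)$ satisfies (1.2) and $B$ is holonomic, then $f$ is holonomic for every $t>0$.*

*Proof.* We first check that $S$, and hence $\Psi$, is algebraic. For odd $d$ this follows from (3.5). For even $d$ and $q=1$, divide $(1-y^2)^{d/2-1}-(1-z^2)^{d/2-1}$ by $z-y$. This shows that $S$ is a polynomial plus $\pi w(0)(1-z^2)^{d/2-1}/\sqrt{z^2-1}$. Larger integers $q$ are obtained by differentiation.

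A power series in several variables is called holonomic if its partial derivatives span a finite-dimensional space over the rational functions. Algebraic series are holonomic, and so are the generating series of proper hypergeometric terms (Wilf and Zeilberger, 1992). The coefficientwise product of holonomic series is holonomic (Lipshitz, 1988).

By (3.6), the series $\sum_j\mu(j;v)y^j$ is the coefficientwise product of

$$\frac{\Psi(y)}{1-v\Psi(y)},\qquad\frac{B(v)}{1-y},\qquad\sum_{n,j}h_{n+1}(j)\,v^ny^j .$$

All three are holonomic. For the last one, $h_{n+1}(j)$ is a proper hypergeometric term on each residue class of $n$ modulo the denominator of $q$.

The product converges for $v\in\mathbb C$ and $|y|<1$, and it is annihilated by a nonzero operator in $\partial_y$ with coefficients in $\mathbb C[v,y]$. We divide this operator by the highest possible power of $v-\tau$ and set $v=\tau$. This gives a nonzero recurrence for $\mu(j;\tau)$, and Lemma 1 applies. ∎

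## 4 Unconditional distributions without a closed form

We begin with odd $d$. Put

$$\alpha=\log\frac{z-x}{z-1},\qquad\beta=\log\frac{z-x}{z+1}.$$

In the cases (3.4) and (3.5) respectively, the quantity $Y=(z-x)^qS(z)$ equals

$$(z-x)^q\big[\rho(z)(\alpha-\beta)+Q(z)\big]\qquad\text{and}\qquad e^{q\alpha}P(-z)+e^{q\beta}P(z).$$

For $j,k\in\mathbb Z$, let $Y_{j,k}$ be the result of adding $2\pi ij$ to $\alpha$ and $2\pi ik$ to $\beta$. Define

$$R_{j,k}(x)=\frac1{2\pi i}\oint A(Y_{j,k})\,\frac{dz}{z-x},\qquad\Delta_{j,k}=R_{j+1,k+1}-R_{j+1,k}-R_{j,k+1}+R_{j,k}. \tag{4.1}$$

Here and below, $\oint$ is taken over a large positively oriented circle, with the determinations of $\alpha,\beta$ that vanish at $z=\infty$. The functions (4.1) are entire in $x$. Let $\mathcal V$ be the linear span of the $\Delta_{j,k}$.

**Lemma 2.** *Let $d$ be odd. If $\dim\mathcal V=\infty$, then $f$ is differentially transcendental.*

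*Proof.* We first compute the analytic continuations of $T$. Put $a=(1+x)/2$ and $u=a(z-1)/(z-x)$. Then

$$z-x=\frac{2a(1-a)}{a-u},\qquad\frac{dz}{z-x}=\frac{du}{a-u},$$

$$\alpha=\log a-\log u,\qquad\beta=\log(1-a)-\log(1-u).$$

The circle $\gamma_x$ becomes a vertical line $\operatorname{Re}u=u_0$, with $0<u_0<a$, oriented upwards. Thus $T=T_{0,0}$, where

$$T_{j,k}=\frac1{2\pi i}\int_{u_0-i\infty}^{u_0+i\infty}A(Y_{j,k})\,\frac{du}{a-u}.$$

As $|u|\to\infty$ in the strip $0<\operatorname{Re}u<1$, we have $z\to x$ and $Y_{j,k}=O(|u|^{-q})$, locally uniformly in $a\ne0,1$. Since $A(0)=0$, the integral converges.

The integral continues analytically along every path in $\{\operatorname{Re}a>u_0,\ a\neq1\}$, and there only $\log(1-a)$ is multivalued. A positive loop $\sigma_1$ around $a=1$ therefore acts by

$$\sigma_1:\quad T_{j,k}\longmapsto T_{j,k+1}.$$

For $0<a<1$, the only singularity of the integrand in the strip is $u=a$, which corresponds to $z=\infty$. Moving the line across it shows that $T_{j,k}-R_{j,k}$ is the same integral taken over a line $\operatorname{Re}u=u_1$, with $a<u_1<1$. This integral continues along every path in $\{\operatorname{Re}a<u_1,\ a\neq0\}$, where only $\log a$ is multivalued. A positive loop $\sigma_0$ around $a=0$ therefore acts by

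$$\sigma_0:\quad T_{j,k}-R_{j,k}\longmapsto T_{j+1,k}-R_{j+1,k}.$$

Both loops fix entire functions. Following $\sigma_0,\sigma_1,\sigma_0^{-1},\sigma_1^{-1}$ in this order thus sends $T_{j,k}$ to $T_{j,k}+\Delta_{j,k}$. Some loop sends $T$ to $T_{j,k}$ plus an entire function. Conjugating by that loop, we obtain one that sends $T$ to $T+\Delta_{j,k}$. Consequently, *the sum of $T$ and any integer combination of the $\Delta_{j,k}$ is an analytic continuation of $T$.*

Suppose now that $f$ is differentially algebraic. By (3.3), so is $T$, say $F(x,T,\dots,T^{(n)})=0$ with $F\ne0$. Every analytic continuation of $T$ solves the same equation.

Choose $n+1$ linearly independent functions among the $\Delta_{j,k}$, and a point $x\in(-1,1)$ at which their Wronskian is nonzero. Their jets of order $n$ at $x$ form a basis of $\mathbb C^{n+1}$. The polynomial $F(x,\cdot)$ vanishes on a translate of the integer span of this basis, so it vanishes identically. This holds for infinitely many $x$. Hence $F=0$, a contradiction. ∎

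**Theorem 4.** *Let $d$ be odd, and let $q$ be irrational or belong to $\{1,\dots,d-2\}$. For every $B$, the density $f$ is differentially transcendental for all $t>0$ outside a countable set.*

*Proof.* We have

$$B(\tau)R_{j,k}=\sum_{N\ge1}b_{N-1}\tau^{N-1}r_N(j,k),\qquad r_N(j,k)=\frac1{2\pi i}\oint Y_{j,k}^N\,\frac{dz}{z-x}.$$

For every large $N$ we construct a finite linear combination $\ell_N$ of the mixed differences in $(j,k)$ used in (4.1), with constant coefficients. It will satisfy $\ell_Nr_{N'}=0$ for $N'<N$, while $\ell_Nr_N$ will be a nonzero multiple of a polynomial $\Pi_N(x)$ with $\deg\Pi_N\to\infty$.

*The case $q\in\{1,\dots,d-2\}$.* With $m=j-k$,

$$r_N=\frac1{2\pi i}\oint(z-x)^{Nq-1}\big(S+2\pi im\rho\big)^Ndz .$$

The coefficient of $m^N$ is the integral of a polynomial, so it vanishes. The coefficient of $m^{N-1}$ is a nonzero multiple of

$$\Pi_N(x)=\frac1{2\pi i}\oint(z-x)^{Nq-1}\rho^{N-1}S\,dz .$$

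Up to sign, the mixed differences are the second differences in $m$. For $N\geq3$ we may therefore take for $\ell_N$ the difference of order $N-1$.

To bound the degree, let $G=(1-z^2)^q\rho^{\varepsilon}$, where $\varepsilon\in\{0,1\}$ makes $N+\varepsilon$ even. Since $GQ$ is a polynomial, (3.4) gives

$$\frac1{2\pi i}\oint G\rho^{N-1}S\,dz=\int_{-1}^1(1-y^2)^q\rho(y)^{N+\varepsilon}\,dy>0 .$$

Hence $\oint z^l\rho^{N-1}S\,dz\ne0$ for some $l\le2q+d$. It follows that $\deg\Pi_N\ge Nq-1-2q-d$.

*The case of irrational $q$.* Write $Y_{j,k}=\zeta^jY_1+\zeta^kY_2$, where

$$\zeta=e^{2\pi iq},\qquad Y_1=e^{q\alpha}P(-z),\qquad Y_2=e^{q\beta}P(z).$$

Then $r_N$ is a combination of the characters $(j,k)\mapsto\zeta^{lj+l'k}$ with $l,l'\geq0$ and $l+l'=N$. Different pairs $(l,l')$ give different, and hence linearly independent, characters. The mixed difference multiplies a character by $(\zeta^l-1)(\zeta^{l'}-1)$.

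We may therefore choose $\ell_N$ to vanish on all characters with $l+l'\le N$, except the one with $(l,l')=(1,N-1)$. This gives

$$\Pi_N(x)=\frac1{2\pi i}\oint Y_1Y_2^{N-1}\,\frac{dz}{z-x}.$$

Let $\delta=\deg P\geq1$. The integrand is $(1-x/z)^{Nq-1}z^{N\delta-1}$ times a power series in $1/z$ that does not depend on $x$ and has nonzero constant term. Since $\binom{Nq-1}{N\delta}\neq0$, the polynomial $\Pi_N$ has degree $N\delta$.

*Conclusion.* Given $n$, choose $N_1<\dots<N_n$ such that all $b_{N_i-1}>0$ and the $\Pi_{N_i}$ have distinct degrees. This is possible because $B$ is not a polynomial. The $n$ functions

$$\tau^{1-N_i}B(\tau)\,\ell_{N_i}R$$

belong to $\mathcal V$ for $\tau>0$ and are entire in $(\tau,x)$. At $\tau=0$ they are nonzero multiples of the $\Pi_{N_i}$. Their Wronskian in $x$ therefore vanishes identically only for countably many $\tau$. Letting $n$ vary, we get $\dim\mathcal V=\infty$ outside a countable set of times, and Lemma 2 applies. ∎

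The remaining pairs need a different argument.

**Theorem 5.** *Let $d$ be even and $q\notin\mathbb N$. For every $B$, the density $f$ is holonomic for at most countably many $t$.*

*Proof.* We start with the monodromy of $\Psi$. The equation of ${}_2F_1(a_1,a_2;a_3;y)$ has irreducible monodromy when none of $a_1,a_2,a_3-a_1,a_3-a_2$ is an integer (Beukers and Heckman, 1989). This is the case in (3.1). The group is generated by the loops around $0$ and $1$, so neither of them acts trivially.

The exponents at $0$ are the integers $0$ and $1-d/2$, so the first loop is a nontrivial unipotent transformation. Together with a conjugate that has a different fixed line, it generates a Zariski dense subgroup of $SL_2$. The branches of $\Psi^N$ therefore span the $N$-th symmetric power of the solution space. This is an irreducible representation $\mathcal E_N$ of dimension $N+1$.

On the solution space, the loop $\sigma$ around $1$ has the eigenvalue $1$ and is not the identity. Hence

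$$\operatorname{rank}\,(\sigma-1)|_{\mathcal E_N}\ge N/2. \tag{4.2}$$

Suppose that $f$ is holonomic for uncountably many $\tau$. By Lemma 1, there is an $n$ such that the sequences $\big(j^k\mu(j+l;\tau)\big)_{j\geq0}$, with $0\le k,l\le n$, are linearly dependent for uncountably many $\tau$. The corresponding minors are entire in $\tau$, so they vanish identically. We obtain a relation

$$\sum_{l\ge0}\tau^lL_l\,\mu(\cdot\,;\tau)=0,\qquad L_0\ne0, \tag{4.3}$$

where the $L_l$ are recurrence operators of order at most $n$ with polynomial coefficients.

Identify two sequences when they agree for large $j$. Sequences then form a vector space over $\mathbb C(j)$. Let $V_N$ be the span of the forward shifts of those $\mu_{N'}$ with $N'\le N$ and $b_{N'-1}>0$, and let $V_0=0$. The coefficient of $\tau^{N-1}$ in (4.3) shows that $b_{N-1}L_0\mu_N\in V_{N-1}$. Thus $\dim V_N/V_{N-1}\le n$ for all $N$.

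Fix $N>2n$ with $b_{N-1}>0$. Intersect the span of the forward shifts of $\mu_N$ with the first $V_{N'}$ that meets it nontrivially. The intersection is stable under the shift and has dimension at most $n$. Its elements therefore satisfy recurrences of order at most $n$.

The ratio $h_N(j+1)/h_N(j)$ is rational in $j$. Dividing a nonzero element of the intersection by $h_N$ and clearing denominators, we get from (3.6) a nonzero sequence

$$\sum_lp_l(j)\,\psi_N(j+l),\qquad p_l\in\mathbb C[j],$$

which also satisfies a recurrence of order at most $n$. For large $j$ it is the sequence of coefficients of $\Phi=\Lambda_1\Psi^N\neq0$, where $\Lambda_1$ is a differential operator whose coefficients are Laurent polynomials. The recurrence says that $\Lambda_2\Phi$ is a Laurent polynomial, for a nonzero operator of the form

$$\Lambda_2=\sum_{l=0}^ny^l\,\tilde p_l(y\partial_y),\qquad\tilde p_l\ \text{polynomials}.$$

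Both operators commute with monodromy. By irreducibility, $\Lambda_1$ is injective on $\mathcal E_N$. The space $\Lambda_2\Lambda_1\mathcal E_N$ has dimension at most one, so it is zero. Thus $\mathcal E_N$ embeds in the solution space of $\Lambda_2$.

The leading coefficient of $\Lambda_2$ vanishes at $y=1$ to order at most $n$. By Perron's theorem (see Malgrange, 1974), the solutions holomorphic at a point have codimension at most the order of vanishing of the leading coefficient there. Hence $\operatorname{rank}(\sigma-1)\le n$ on $\mathcal E_N$, which contradicts (4.2). ∎

## 5 On Poisson flights in three and higher odd dimensions

For the Poisson flight there are no exceptional times.

**Theorem 6.** *Let $d\ge3$ be odd. For all $c,\lambda,t>0$, the density $f$ of the Poisson flight in $\mathbb R^d$ is differentially transcendental.*

*Proof.* Now $q=1$, $\rho=w$ and $A(y)=e^{-\tau}ye^{\tau y}$. With $m=j-k$, formula (4.1) becomes

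$$R_m(x)=\frac{e^{-\tau}}{2\pi i}\oint S_m\,e^{\tau(z-x)S_m}\,dz,\qquad S_m=S+2\pi im\,w .$$

The space $\mathcal V$ is spanned by the second differences of the $R_m$, so it has codimension at most two in their span. By Lemma 2, it suffices to prove that the $R_m$ span a space of infinite dimension.

*The case $d=3$.* Here $w=1/2$, and the substitution $\omega=S_m(z)$ gives $z=\coth\omega$. Thus

$$R_m(x)=e^{-\tau}\operatorname*{Res}_{\omega=i\pi m}\,g(\omega)e^{-\tau x\omega},\qquad g(\omega)=\frac{\omega\,e^{\tau\omega\coth\omega}}{\sinh^2\omega}.$$

Suppose that a finite combination $\sum_{m\ge1}e_mR_m$ vanishes. Let $g_m$ be the principal part of $g$ at $i\pi m$. Expanding in powers of $x$, we see that all Laurent coefficients of $\sum e_mg_m$ at infinity are zero. Hence $\sum e_mg_m\equiv0$. Each $g_m$ has an essential singularity at $i\pi m$ and is holomorphic elsewhere, so every $e_m=0$.

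*The case $d\ge5$.* Since $w(\pm1)=0$, the function $S$ extends continuously to both sides of $[-1,1]$. Extending $w$ by zero on the real line, we have

$$S(y\mp i0)=H(y)\pm i\pi w(y),\qquad H(y)=\int_0^\infty\frac{w(y-v)-w(y+v)}v\,dv .$$

The function $H$ is odd and analytic on $(-1,1)$. It is positive on $(0,1]$, because $w$ is even and decreasing on $[0,1]$. By (2.2), $H'(0)=d-2$. For odd $n\geq1$ put

$$K_n=H+i\pi nw,\qquad g_n(y)=K_n(y)e^{\tau yK_n(y)},\qquad I_n(x)=\int_{-1}^1g_n(y)e^{-\tau xK_n(y)}\,dy .$$

Shrinking the contour to the cut gives $2\pi ie^\tau R_m=I_{2m+1}-I_{2m-1}$. It is therefore enough to show that no $I_n$, with $n\ge3$, is a linear combination of $I_1,I_3,\dots,I_{n-2}$.

Suppose that one is. Expanding in powers of $x$, we obtain the same relation, for large $|\omega|$, between the Cauchy transforms

$$\mathcal C_n(\omega)=\int_{-1}^1\frac{g_n(y)\,dy}{\omega-K_n(y)} .$$

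Put $\eta_0=\pi w(0)$. The arc $K_n([-1,1])$ lies in $\{\operatorname{Im}\omega\le n\eta_0\}$, and $\mathcal C_n$ is holomorphic off this arc. By the relation, the restriction of $\mathcal C_n$ to $\{\operatorname{Im}\omega>n\eta_0\}$ extends to a holomorphic function $\widetilde{\mathcal C}$ on $\{\operatorname{Im}\omega>(n-2)\eta_0\}$.

The arc meets the imaginary axis only at $K_n(0)=in\eta_0$, and $K_n'(0)=d-2\neq0$. By the jump formula for Cauchy integrals, for $z$ near $0$ in the lower half-plane,

$$K_n'(z)\,\big(\widetilde{\mathcal C}-\mathcal C_n\big)\big(K_n(z)\big)=\pm2\pi i\,g_n(z). \tag{5.1}$$

In the lower half-plane $K_n$ continues as $S+i\pi(n-1)w$. Thus, for $y>0$, we have $K_n(-iy)=i\eta(y)$, where

$$\eta(y)=(n-1)\eta_0\,(1+y^2)^{\frac{d-3}2}+\int_{-1}^1\frac{y\,w(v)}{y^2+v^2}\,dv .$$

This function satisfies

$$\eta(0+)=n\eta_0,\qquad\eta'(0+)=-(d-2),\qquad\eta(y)>(n-1)\eta_0,\qquad\eta(+\infty)=+\infty .$$

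Hence $\eta'$ has a first zero $y_*>0$. For $0<y\le y_*$, the point $i\eta(y)$ lies strictly between $i(n-1)\eta_0$ and $in\eta_0$, where both $\widetilde{\mathcal C}$ and $\mathcal C_n$ are holomorphic. So (5.1) persists along $z=-iy$ up to $y=y_*$.

At that point the left-hand side vanishes, since $K_n'(-iy_*)=-\eta'(y_*)=0$. The right-hand side does not, since $K_n(-iy_*)\ne0$. This contradiction completes the proof. ∎

**Remark 5.1.** In $\mathbb R^3$, Theorem 2 gives $f(r)=T''(r)/(2\pi r)$, where

$$T(r)=\frac{e^{-\lambda t}}{2\pi i}\int_{\operatorname{artanh}r-i\pi/2}^{\operatorname{artanh}r+i\pi/2}\frac{\omega\,e^{\lambda t\,\omega(\coth\omega-r)}}{\sinh^2\omega}\,d\omega,\qquad0<r<1,$$

along the vertical segment. This is a form of the integral representations recalled in the Introduction. Theorem 6 shows that it cannot be evaluated by any finite expression of the kind described there. Theorem 1 shows that the same law is nevertheless characterized by the second-order equation (1.1).
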